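# Optimal Bounds on Two-Query Locally Correctable Codes Using Decoding Chains with Skipped Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how much information a two-query locally correctable code can carry over an arbitrary alphabet. Suppose that a code of length $n$ over $q$ symbols encodes $k$ bits. Suppose also that each symbol can be recovered from two queries, with probability at least $1/2+\varepsilon$, after a fraction $\delta$ of the codeword is corrupted. We prove that $k=O_{\delta,\varepsilon}(\log n\log q)$, which the Hadamard code attains. This bound was known for non-adaptive decoders that never err on uncorrupted codewords. Without that assumption, the best lower bound on $n$ over large alphabets was quadratic in $k/\log q$, and ours is exponential. The proof builds, for each codeword, a decoding chain with few skipped symbols. This confines every symbol to a list of polynomial size. We then show that skipping a few more symbols reduces most lists to constant size. The result covers non-linear codes and adaptive decoders.

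## I. Introduction

A locally correctable code (LCC) allows any symbol of a codeword to be recovered by reading a few positions of a corrupted copy. A locally decodable code (LDC) makes the same promise only for the message bits. Both are used in complexity theory and in private information retrieval (PIR) [1], [2]. The central question is how long such a code must be.

With two queries and a fixed alphabet, the answer is known: the length $n$ is exponential in the number $k$ of message bits [3]. Large alphabets behave differently. The two-server PIR scheme of Dvir and Gopi [4] gives two-query LDCs with alphabet size $q$ for which $\log n+\log q=k^{o(1)}$.

Bhattacharyya, Gopi and Tal [5] showed that no such saving is possible for *zero-error* LCCs. These are LCCs with non-adaptive decoders that always succeed on uncorrupted codewords. For them, $n\ge\exp(\Omega(k/\log q))$. The standard definition of an LCC asks only for success probability $1/2+\varepsilon$, and their work leaves this general case open. To our knowledge, the best general bound for large alphabets has remained $n=\Omega((k/\log q)^2)$, due to Katz and Trevisan [1].

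The difficulty is that the zero-error proof uses decoded symbols to decode further symbols, over about $\log n$ steps. A decoder that may err fails at a constant fraction of the steps. Moreover, the failing steps can differ from one codeword to another. In this paper, we remove the zero-error assumption.

### A. Contributions

Our argument resembles, and takes its terminology from, the decoding chain with skipped messages of Ong, Vellambi, Sadeghi and Kliewer [6], which was devised for pliable index coding. Their chain grows whenever a present receiver can decode something new. When the required receiver is absent, a message is given away, or *skipped*, and the bound pays for each skip. We regard each way of running a local decoder as a receiver, and we call it absent for the codewords on which it errs. The results are as follows.

- Algorithm 1 constructs, for each codeword, a chain that reaches all positions after $O(\log n)$ skips. In Theorem 1, we deduce that the skipped symbols confine every symbol to a list of size $n^{O(1)}$, however large the alphabet is.

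- In Theorem 2, we reduce most of these lists to constant size, at the cost of $O(\log n)$ further symbols. Here we skip the *outputs* of receivers, so that each of their two inputs nearly determines the other.

- Theorem 3 is the main result. Every two-query LCC $\mathcal C$ satisfies
$$\log|\mathcal C|=O\big(\delta^{-20}\log q+\varepsilon^{-2}\delta^{-37}\big)\log n .$$
Corollary 1 shows that the dependence on $n$ and $q$ is optimal. Corollary 2 separates general two-query LCCs from two-query LDCs.

Section II reviews earlier work, and Section III gives the definitions. Section IV develops the chain, and Section V shortens the lists. Section VI combines the two.

## II. Related Works

Katz and Trevisan [1] proved the first lower bounds for LDCs. They also introduced *smoothing*, in which positions that are queried too often are treated as corrupted. We use smoothing in Lemmas 2 and 8.

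Kerenidis and de Wolf [3] proved the exponential bound for two-query LDCs by a quantum argument, and Wehner and de Wolf [7] improved its dependence on the alphabet. These bounds carry over to LCCs [5] and take the form $k\le q^{O(1)}\log n$. They give no information once $q$ exceeds a power of $n$. The binary bound can also be obtained from inequalities for sums of random matrices; see Briët [8]. Lemma 5 is in that spirit.

The closest work is that of Bhattacharyya, Gopi and Tal [5]. They reveal a few symbols and propagate their values through the code. Dvir, Gopi, Gu and Wigderson [9] studied such propagation abstractly, under the name of spanoids. The fact that $O(\log n)$ revealed symbols suffice when the decoding rules are always correct comes from these works. Lemma 4 is a version of that fact in which the order of the steps is controlled.

Conditioning on a few random coordinates to make the others nearly pairwise independent is known as correlation rounding; see Barak, Raghavendra and Steurer [10]. Lemma 6 uses this idea.

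Decoding errors are also an obstacle with three queries. Kothari and Manohar [11] use long chains to prove an exponential bound for smooth binary LCCs whose decoders do not err. Their bound becomes polynomial when the error probability is a positive constant.

Table I summarises the position for two queries.

**Table I. Upper bounds on $k$ for fixed $\delta$ and $\varepsilon$**

| Decoders | Bound | Source |
|---|---|---|
| May err | $O(\sqrt n\log q)$ | [1] |
| May err | $q^{O(1)}\log n$ | [3], [7], [5] |
| Zero-error, non-adaptive | $O(\log n\log q)$ | [5], [9] |
| May err, may be adaptive | $O(\log n\log q)$ | Theorem 3 |

## III. Problem Setup

We write $[1:n]=\{1,\dots,n\}$ and assume that $n\ge2$. Logarithms and entropies are natural unless a base is shown. Constants hidden by $O(\cdot)$ are absolute unless stated otherwise. For a matrix, $\|\cdot\|$ is the operator norm.

The alphabet $\Sigma$ has $q\ge2$ symbols, one of which is named $0$. For words $c,c'\in\Sigma^n$, let $d(c,c')$ be the fraction of positions in which they differ.

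A *two-query decoder* is a random triple $(u,v,g)$ consisting of

- a position $u\in[1:n]$,
- a function $v:\Sigma\to[1:n]$, and
- a function $g:\Sigma^2\to\Sigma$.

Given a word $w$, the decoder reads $w_u$, then reads $w_j$ for $j=v(w_u)$, and outputs $g(w_u,w_j)$. This describes every randomised adaptive algorithm that makes at most two queries.

**Definition 1.** Let $\delta,\varepsilon\in(0,1/2]$. A non-empty set $\mathcal C\subseteq\Sigma^n$ is a *$(\delta,\varepsilon)$-LCC* if every position $i$ has a two-query decoder with the following property. Whenever $c\in\mathcal C$ and $d(w,c)\le\delta$, the decoder outputs $c_i$ on input $w$ with probability at least $1/2+\varepsilon$.

The code carries $k=\log_2|\mathcal C|$ bits.

**Example 1.** In the Hadamard code, the positions are the vectors of $\mathbb F_2^m$, and $\Sigma=\mathbb F_2^b$. The codewords are the linear maps from $\mathbb F_2^m$ to $\mathbb F_2^b$. The decoder for $i$ picks a uniform position $a$ and outputs $w_a+w_{a+i}$. For $\delta<1/4$, this is a $(\delta,1/2-2\delta)$-LCC with $k=\log_2n\,\log_2q$.

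A decoder cannot output two different symbols with probability above $1/2$ each. This gives the following.

**Lemma 1.** No word is within distance $\delta$ of two distinct codewords of a $(\delta,\varepsilon)$-LCC. In particular, distinct codewords are at distance greater than $\delta$.

Throughout the paper, we set $p:=\delta/128$.

## IV. Bounds Based on Absent Receivers

### A. Linking Local Correction to Receivers

We first replace the random decoders with a fixed family of deterministic rules.

**Definition 2.** A *receiver family* assigns to each pair of positions $(i,a)$ two functions
$$\kappa_{i,a}:\Sigma\to[1:n],\qquad f_{i,a}:\Sigma^2\to\Sigma .$$
For a word $c$, the *pointer* of receiver $(i,a)$ is $j=\kappa_{i,a}(c_a)$. The receiver is *present* for $c$ if $f_{i,a}(c_a,c_j)=c_i$, and is *absent* otherwise.

So receiver $(i,a)$ has side information $(c_a,c_j)$ and wants $c_i$.

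**Definition 3.** A non-empty set $\mathcal D$ of words is *$p$-dense* for a receiver family if the following holds. For each $c\in\mathcal D$ and each $i$, there is a set $M_i(c)$ of at least $pn$ positions such that the receivers $(i,a)$, $a\in M_i(c)$, are present for $c$ and have distinct pointers.

We fix one choice of the sets $M_i(c)$. When $c$ is understood, the pointers of the receivers $(i,a)$ with $a\in M_i(c)$ are called the *pointers of $i$*. Every non-empty subset of a $p$-dense set is $p$-dense.

**Lemma 2.** Let $\mathcal C$ be a $(\delta,\varepsilon)$-LCC with $n\ge p^{-2}\log n$. There are a receiver family and a $p$-dense set $\mathcal D\subseteq\mathcal C$ with $|\mathcal D|\ge|\mathcal C|/2$.

*Proof:* See the Appendix.

### B. An Algorithm to Construct Decoding Chains

*1) The basic idea of skipping symbols:* Fix a word $c$, and let $C$ be the set of positions reached so far. To *skip* a position $a$ is to give away the pair $(a,c_a)$. Each present receiver $(i,a)$ whose pointer is already in $C$ can then decode. Formally, skipping $a$ performs the update
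$$C\leftarrow C\cup\{a\}\cup\{i: a\in M_i(c),\ \kappa_{i,a}(c_a)\in C\},\tag{1}$$
where the right-hand side uses the old value of $C$.

**Example 2.** For the Hadamard code, let receiver $(i,a)$ point to $a+i$ and add its two symbols. Every receiver is then present. Skipping the zero vector and then the vectors of a basis doubles $C$ at each basis vector. The chain ends after $1+\log_2n$ skips.

*2) The basic idea of carrying lists:* In general, someone who sees only the skipped symbols does not know which receivers are present. That person can still keep a list of candidates at each position, adding the outputs of present and absent receivers alike. Each skip roughly doubles the lists, so $O(\log n)$ skips leave lists of polynomial size.

*3) The algorithm:* A *core* is a non-empty set $V$ of positions in which every $j\in V$ is a pointer of at least $p^2n/32$ positions $i\in V$.

**Lemma 3.** Let $W$ be a non-empty set of positions. If each $i\in W$ has at least $pn/4$ pointers in $W$, then $W$ contains a core.

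*Proof:* Put $r=pn/4$, and draw an arc from each $i\in W$ to each of its pointers in $W$. Loops are allowed. Suppose that $W$ contains no core. We can then delete the vertices one at a time, each having fewer than $r^2/(2n)$ incoming arcs from the vertices that remain, including itself. Call an arc *backward* if its head is deleted no later than its tail. There are fewer than $r^2/2$ backward arcs.

On the other hand, a vertex that is followed by exactly $h$ deletions has at least $r-h$ outgoing backward arcs. Since $|W|\ge\lceil r\rceil$, the number of backward arcs is at least $\sum_{h=0}^{\lceil r\rceil-1}(r-h)\ge r^2/2$. This is a contradiction. ∎

**Algorithm 1. A decoding chain for one word**

*Input:* a word $c$ in a $p$-dense set. *Output:* the sequence of skipped positions.

Start with $C=\emptyset$. While $C\ne[1:n]$, do the following.

1. Let $U=[1:n]\setminus C$. Let $U_1$ consist of those $i\in U$ that have at least $pn/2$ pointers in $C$.
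2. **Option 1.** If $|U_1|\ge p|U|/4$, skip a position that enlarges $C$ the most.
3. **Option 2.** Otherwise, choose a core $V\subseteq U\setminus U_1$, and skip any position of $V$. Then, while $|C\cap V|<p^2n/64$, skip a position that enlarges $C\cap V$ the most.

**Lemma 4.** Algorithm 1 is well defined, and it ends after at most $s:=\lceil2^{14}p^{-4}\log n\rceil$ skips.

*Proof:* Consider Option 1. At least $|U_1|pn/2$ receivers $(i,a)$ have $i\in U_1$, $a\in M_i(c)$ and a pointer in $C$. Some $a$ occurs in at least $p|U_1|/2\ge p^2|U|/8$ of them. So $|U|$ is multiplied by at most $1-p^2/8$, and Option 1 is executed at most $8p^{-2}\log n+1$ times.

Consider Option 2. The set $W=U\setminus U_1$ is non-empty. Each $i\in W$ has more than $pn/2$ pointers in $U$, and fewer than $pn/4$ of them lie in $U_1$. Lemma 3 therefore supplies a core $V$.

Let $Y=C\cap V$ at some point of the inner loop, so that $1\le|Y|<p^2n/64$. Each $j\in Y$ is a pointer of at least $p^2n/64$ positions of $V\setminus C$. This gives at least $|Y|p^2n/64$ receivers $(i,a)$ with $i\in V\setminus C$, $a\in M_i(c)$ and a pointer in $Y$. Some $a$ occurs in at least $|Y|p^2/64$ of them. Hence each skip multiplies $|Y|$ by at least $1+p^2/64$.

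One execution of Option 2 thus uses at most $128p^{-2}\log n+2$ skips. It adds at least $p^2n/64$ positions to $C$, so there are at most $64p^{-2}$ executions. The total number of skips is at most
$$8p^{-2}\log n+1+64p^{-2}\big(128p^{-2}\log n+2\big)\le s .\qquad∎$$

### C. Reducing the Alphabet via Algorithm 1

**Theorem 1.** Every $p$-dense set $\mathcal D\subseteq\Sigma^n$ has a subset of size at least $|\mathcal D|/(nq)^s$ whose words take at most $2^s$ values at each position.

*Proof:* Run Algorithm 1 on $c\in\mathcal D$, and add arbitrary skips at the end so that there are exactly $s$. Call the sequence $(a_h,c_{a_h})_{h=1}^s$ the *record* of $c$.

Define lists from the record alone. Put $\Lambda_0(i)=\emptyset$ for all $i$. With $a=a_h$ and $x=c_a$, put
$$\Lambda_h(i)=\Lambda_{h-1}(i)\cup\big\{f_{i,a}(x,y):y\in\Lambda_{h-1}(\kappa_{i,a}(x))\big\},$$
and also add $x$ to $\Lambda_h(a)$. By induction, $|\Lambda_h(i)|\le2^h-1$.

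Comparing this recursion with (1), a second induction shows that $c_i\in\Lambda_h(i)$ whenever $i$ is in the chain after $h$ skips. So $c_i\in\Lambda_s(i)$ for every $i$. There are at most $(nq)^s$ records. The words with the most common record form the required subset. ∎

## V. Shorter Lists Based on Random Skipping

Lists of polynomial size are still too long for the small-alphabet bounds. In this section, we reduce them to constant size.

The idea is to skip the symbol $c_i$ that a receiver wants. Suppose that $c_i$ is at least as unlikely as $c_a$ and $c_j$, and is nearly independent of each. Then the equation $f_{i,a}(c_a,c_j)=c_i$ makes each of $c_a$ and $c_j$ nearly determine the other. Such a relation is described by a matrix of bounded norm, and an average of these matrices can be estimated from a few random positions $i$.

This is where we use correctability, and not merely decodability. The wanted symbol is itself a codeword symbol, so we can choose it among the least likely ones.

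Throughout this section, $\mathcal D$ is a non-empty set of words taking at most $Q\ge2$ values at each position.

### A. Skipping Random Positions

Let $\mathcal V=\{(a,c_a):c\in\mathcal D,\ a\in[1:n]\}$, so that $|\mathcal V|\le nQ$. For $c\in\mathcal D$, let $z_c\in\mathbb R^{\mathcal V}$ be the unit vector with entry $n^{-1/2}$ at each $(a,c_a)$.

*Skipping $t$ random positions* of $\mathcal D$ means the following experiment:

- Draw $X$ uniformly from $\mathcal D$.
- Independently, draw a sequence $J$ of $t$ independent uniform positions.
- Let $F$ be the set of words of $\mathcal D$ that agree with $X$ on $J$, and draw $X'$ uniformly from $F$.

Given $(J,F)$, the words $X$ and $X'$ are independent and uniform on $F$. Each of them, taken alone, is uniform on $\mathcal D$ and independent of $J$.

We use the following case of the bound for matrix Rademacher series [12, Theorem 4.1.1]. If $A_1,\dots,A_t$ are real $N\times N$ matrices of norm at most $R$, and $\xi_1,\dots,\xi_t$ are independent uniform signs, then
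$$\mathbb E\Big\|\sum_h\xi_hA_h\Big\|\le R\sqrt{2t\log(2N)} .\tag{2}$$

**Lemma 5.** For each $(i,\sigma)\in\mathcal V$, let $A_{i,\sigma}$ be a real $\mathcal V\times\mathcal V$ matrix of norm at most $R$. Put $B_c=\frac1n\sum_iA_{i,c_i}$. When $t$ random positions are skipped,
$$\mathbb E\big\langle z_{X'},(B_{X'}-B_X)z_{X'}\big\rangle\le R\sqrt{32\log(2nQ)/t} .$$

*Proof:* Write $J=(i_1,\dots,i_t)$, and put $\hat B_c=\frac1t\sum_hA_{i_h,c_{i_h}}$. For a fixed $c$, this is an average of independent matrices with mean $B_c$. Symmetrisation and (2) give
$$\mathbb E\|\hat B_c-B_c\|\le\frac2t\,\mathbb E\Big\|\sum_h\xi_hA_{i_h,c_{i_h}}\Big\|\le R\sqrt{8\log(2nQ)/t} .$$
This bound applies with $c=X$ and with $c=X'$, since each is independent of $J$. The two words agree on $J$, so $\hat B_X=\hat B_{X'}$. The triangle inequality completes the proof. ∎

### B. A Subset on Which Skipping Gains Little

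Set
$$\gamma=\frac{p^2}{128},\qquad\beta=\frac{\gamma^4}{32},\qquad t=\big\lceil16\beta^{-1}\log(2nQ)\big\rceil .$$
For a non-empty $\mathcal E\subseteq\mathcal D$ and $X$ uniform on $\mathcal E$, define the average entropy and the average collision probability
$$\mathrm{ent}(\mathcal E)=\frac1n\sum_iH(X_i),\qquad\mathrm{col}(\mathcal E)=\frac1n\sum_i\sum_\sigma\Pr[X_i=\sigma]^2 .$$

**Lemma 6.** There is a non-empty $\mathcal E\subseteq\mathcal D$ with the following properties, where $X$ is uniform on $\mathcal E$.

1. $\log|\mathcal D|\le\log|\mathcal E|+2\gamma^{-2}\log^2Q+2t\beta^{-1}\log Q$.
2. $\bar I:=n^{-2}\sum_{i,a}I(X_i;X_a)\le\gamma^2/2$.
3. When $t$ random positions of $\mathcal E$ are skipped, $\mathbb E\,\mathrm{col}(F)\le\mathrm{col}(\mathcal E)+\beta/2$.

*Proof:* Choose $\mathcal E$ to maximise
$$\Psi(\mathcal E)=\log|\mathcal E|-(2\gamma^{-2}\log Q)\,\mathrm{ent}(\mathcal E)+(2t\beta^{-1}\log Q)\,\mathrm{col}(\mathcal E).$$
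Property 1 follows from $\Psi(\mathcal E)\ge\Psi(\mathcal D)$, because $0\le\mathrm{ent}\le\log Q$ and $0\le\mathrm{col}\le1$.

Now skip $m$ random positions of $\mathcal E$. We have
$$\mathbb E\log|F|=\log|\mathcal E|-H(X_J\mid J)\ge\log|\mathcal E|-m\log Q .$$
Conditioning cannot increase the expected entropy. By convexity, it cannot decrease the expected collision probability. Also, $\mathbb E\,\Psi(F)\le\Psi(\mathcal E)$ by maximality.

For $m=1$, the expected decrease of $\mathrm{ent}$ equals $\bar I$. Hence $(2\gamma^{-2}\log Q)\bar I\le\log Q$, which is Property 2. For $m=t$, we obtain
$$(2t\beta^{-1}\log Q)\big(\mathbb E\,\mathrm{col}(F)-\mathrm{col}(\mathcal E)\big)\le t\log Q,$$
which is Property 3. ∎

### C. Matrices Formed by Present Receivers

Assume from now on that $\mathcal D$ is $p$-dense and that $n\ge8/p$. Let $\mathcal E$ be given by Lemma 6, and let $X$ be uniform on $\mathcal E$. We use the notation of Section V-A with $\mathcal E$ in place of $\mathcal D$.

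Call $\sigma$ *rare at $i$* if $\Pr[X_i=\sigma]\le\beta$. Call a word $c\in\mathcal E$ *spread* if $c_i$ is rare at $i$ for at least $pn/8$ positions $i$.

For $(i,\sigma)\in\mathcal V$ with $\sigma$ rare at $i$, define
$$A_{i,\sigma}\big((a,x),(j,y)\big)=\frac{\Pr\big[a\in M_i(X),\ \kappa_{i,a}(X_a)=j,\ X_a=x,\ X_j=y,\ X_i=\sigma\big]}{\sqrt{\Pr[X_a=x,\,X_i=\sigma]\,\Pr[X_j=y,\,X_i=\sigma]}},\tag{3}$$
with $0/0=0$. If $\sigma$ is not rare at $i$, put $A_{i,\sigma}=0$. As before, $B_c=\frac1n\sum_iA_{i,c_i}$.

**Lemma 7.** These matrices have the following properties.

1. $\|A_{i,\sigma}\|\le1$.
2. For each $c\in\mathcal E$ and each $i$, the numbers $\langle z_c,A_{i,\sigma}z_c\rangle$ are non-negative, and their sum over $\sigma$ is at most 1.
3. If $X$ is spread with probability at least $1/2$, then $\mathbb E\langle z_X,B_Xz_X\rangle\ge\gamma^2/2$.

*Proof:* **Property 1.** Let $\sigma$ be rare at $i$. Put $\nu(a,x)=\Pr[X_a=x\mid X_i=\sigma]$ and $j(a)=\kappa_{i,a}(X_a)$. For $\phi,\psi\in\mathbb R^{\mathcal V}$,
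$$\langle\phi,A_{i,\sigma}\psi\rangle=\mathbb E\bigg[\sum_{a\in M_i(X)}\frac{\phi(a,X_a)}{\sqrt{\nu(a,X_a)}}\cdot\frac{\psi(j(a),X_{j(a)})}{\sqrt{\nu(j(a),X_{j(a)})}}\ \bigg|\ X_i=\sigma\bigg].$$
Apply the Cauchy–Schwarz inequality. The positions $a\in M_i(X)$ are distinct, and so are their pointers. Each of the two resulting sums is therefore at most the corresponding sum over all positions. Finally,
$$\mathbb E\bigg[\sum_{a=1}^n\frac{\phi(a,X_a)^2}{\nu(a,X_a)}\ \bigg|\ X_i=\sigma\bigg]\le\|\phi\|^2,$$
and the same holds for $\psi$.

**Property 2.** Every entry in (3) lies in $[0,1]$. It is zero unless $j=\kappa_{i,a}(x)$ and $\sigma=f_{i,a}(x,y)$. For each $a$, at most one pair $(j,\sigma)$ thus contributes to
$$\sum_\sigma\langle z_c,A_{i,\sigma}z_c\rangle=\frac1n\sum_a\sum_{j,\sigma}A_{i,\sigma}\big((a,c_a),(j,c_j)\big).$$

**Property 3.** Draw $c$ uniformly from $\mathcal E$. Independently, draw uniform positions $i$ and $a$, and put $j=\kappa_{i,a}(c_a)$. For positions $\ell$ and $\ell'$, write
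$$\pi(\ell)=\Pr[X_\ell=c_\ell],\qquad\pi(\ell,\ell')=\Pr[X_\ell=c_\ell,\ X_{\ell'}=c_{\ell'}],$$
and write
$$\rho=\Pr[a\in M_i(X),\ X_a=c_a,\ X_j=c_j].$$
These probabilities are over $X$, with $(c,i,a)$ held fixed.

Let $T(c)$ consist of the $\lceil pn/8\rceil$ positions with the smallest values of $\pi$, with ties broken in a fixed way. Then $|T(c)|\le pn/4$. Let $G$ be the event that
$$c\text{ is spread},\quad i\in T(c),\quad a\in M_i(c),\quad a\notin T(c),\quad j\notin T(c).$$
For fixed $c$ and $i$, the last two conditions exclude at most $2|T(c)|\le pn/2$ elements of $M_i(c)$. Hence
$$\Pr[G]\ge\frac12\cdot\frac p8\cdot\frac p2=4\gamma .$$

We next discard three events, each of probability at most $\gamma$.

*(i) The event that $a\in M_i(c)$ and $\rho<\gamma\pi(a)\pi(j)$.* Fix $i$ and $a$. The probability that $a\in M_i(c)$ and $(c_a,c_j)=(x,y)$ is exactly the value of $\rho$ for the pair $(x,y)$. Summing over the offending pairs gives at most
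$$\gamma\sum_x\Pr[X_a=x]\sum_y\Pr[X_{\kappa_{i,a}(x)}=y]=\gamma .$$

*(ii) The event that $\pi(a,i)>2\pi(a)\pi(i)$.* Fix $i$ and $a$. This event has probability at most twice the total variation distance between the law of $(X_a,X_i)$ and the product of its marginals. By Pinsker's inequality, this is at most $\sqrt{2I(X_i;X_a)}$. Averaging over $i$ and $a$ gives at most $\sqrt{2\bar I}\le\gamma$.

*(iii) The event that $a\in M_i(c)$ and $\pi(j,i)>2\pi(j)\pi(i)$.* For fixed $c$ and $i$, distinct elements of $M_i(c)$ have distinct pointers. So this event is no more likely than (ii).

With probability at least $\gamma$, the event $G$ occurs and none of (i)–(iii) does. In that case, $c_i$ is rare at $i$, and $\pi(i)\le\min\{\pi(a),\pi(j)\}$. Also, the event defining $\rho$ forces $X_i=f_{i,a}(c_a,c_j)=c_i$. Therefore
$$A_{i,c_i}\big((a,c_a),(j,c_j)\big)=\frac{\rho}{\sqrt{\pi(a,i)\pi(j,i)}}\ge\frac\gamma2\cdot\frac{\sqrt{\pi(a)\pi(j)}}{\pi(i)}\ge\frac\gamma2 .$$
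All entries are non-negative. So $\mathbb E\langle z_X,B_Xz_X\rangle$ is at least the expectation of this entry over $(c,i,a)$, which is at least $\gamma^2/2$. ∎

### D. Lists of Constant Size

**Theorem 2.** Let $n\ge8/p$, and let $\mathcal D$ be a $p$-dense set taking at most $Q\ge2$ values at each position. There are a non-empty subset $\mathcal D'\subseteq\mathcal D$ and lists $\Lambda_1,\dots,\Lambda_n$, each of size at most $1/\beta$, such that

1. every $c\in\mathcal D'$ has $c_i\in\Lambda_i$ at all but at most $pn/8$ positions, and
2. $\log|\mathcal D|\le\log|\mathcal D'|+O\big(p^{-16}\log Q\,\log(nQ)\big)$.

*Proof:* We show that fewer than half of the words of $\mathcal E$ are spread. Suppose otherwise, and skip $t$ random positions of $\mathcal E$. By Lemma 5 and by Properties 1 and 3 of Lemma 7,
$$\mathbb E\langle z_{X'},B_Xz_{X'}\rangle\ge\frac{\gamma^2}2-\sqrt{2\beta}=\frac{\gamma^2}4 .\tag{4}$$

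Let $\mu_{F,i}(\sigma)$ be the fraction of the words of $F$ that have $\sigma$ at position $i$. Let $\omega_{F,i}(\sigma)$ be the average of $\langle z_c,A_{i,\sigma}z_c\rangle$ over $c\in F$. Given $F$, the words $X$ and $X'$ are independent. So, with $i$ uniform, the left-hand side of (4) equals
$$\mathbb E\sum_{\sigma\text{ rare at }i}\mu_{F,i}(\sigma)\,\omega_{F,i}(\sigma).$$
By Property 2 of Lemma 7, $\sum_\sigma\omega_{F,i}(\sigma)^2\le1$. The Cauchy–Schwarz inequality now gives
$$\mathbb E\sum_{\sigma\text{ rare at }i}\mu_{F,i}(\sigma)^2\ge\frac{\gamma^4}{16}=2\beta .$$

The rare symbols contribute at most $\beta$ to $\mathrm{col}(\mathcal E)$. For every other symbol, convexity gives $\mathbb E_F\,\mu_{F,i}(\sigma)^2\ge\Pr[X_i=\sigma]^2$. Hence $\mathbb E\,\mathrm{col}(F)\ge\mathrm{col}(\mathcal E)+\beta$, which contradicts Property 3 of Lemma 6.

Let $\mathcal D'$ consist of the words of $\mathcal E$ that are not spread. Let $\Lambda_i$ consist of the symbols that are not rare at $i$. Then $|\Lambda_i|\le1/\beta$, and the first claim holds. The second follows from $|\mathcal D'|\ge|\mathcal E|/2$ and Property 1 of Lemma 6, since $1/\beta=O(p^{-8})$. ∎

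## VI. Applications of Results: Optimal Size over Every Alphabet

### A. Small Alphabets

The last ingredient is the known bound for small alphabets [3], [7], [5]. We state it in the form that we need, and derive it from Lemma 5 for completeness.

**Lemma 8.** A $(\delta,\varepsilon)$-LCC $\mathcal C$ over an alphabet of size $L\ge2$ satisfies
$$\log|\mathcal C|=O\big(\varepsilon^{-2}\delta^{-4}L^4\log L\,\log(nL)\big).$$

*Proof:* See the Appendix.

### B. Arbitrary Alphabets

**Theorem 3.** Every $(\delta,\varepsilon)$-LCC $\mathcal C\subseteq\Sigma^n$ satisfies
$$\log|\mathcal C|=O\big(\delta^{-20}\log q+\varepsilon^{-2}\delta^{-37}\big)\log n .$$

*Proof:* If $n<p^{-2}\log n$, the bound follows from $|\mathcal C|\le q^n$. So assume that $n\ge p^{-2}\log n$, which implies $n\ge8/p$. Lemma 2 gives a $p$-dense set $\mathcal D_1\subseteq\mathcal C$ with $|\mathcal D_1|\ge|\mathcal C|/2$.

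If $q\le n$, put $\mathcal D_2=\mathcal D_1$ and $Q=q$. If $q>n$, let $\mathcal D_2$ be the subset of $\mathcal D_1$ given by Theorem 1, and put $Q=\min\{q,2^s\}$. In both cases, $\mathcal D_2$ takes at most $Q$ values at each position, and
$$\log|\mathcal D_1|\le\log|\mathcal D_2|+2s\log q,\qquad Q\le q,\qquad\log(nQ)=O(p^{-4}\log n).$$
Apply Theorem 2 to $\mathcal D_2$. We obtain a set $\mathcal D_3\subseteq\mathcal C$ and lists $\Lambda_i$ with
$$\log|\mathcal C|\le\log|\mathcal D_3|+O(p^{-20}\log q\,\log n).\tag{5}$$

Put $L=\lceil1/\beta\rceil=O(\delta^{-8})$. For each $i$, choose maps $\phi_i:\Sigma\to[1:L]$ and $\psi_i:[1:L]\to\Sigma$ such that $\psi_i(\phi_i(\sigma))=\sigma$ for all $\sigma\in\Lambda_i$. Let $\phi$ and $\psi$ act on words position by position.

Let $c\in\mathcal D_3$, and let $w\in[1:L]^n$ satisfy $d(w,\phi(c))\le\delta/2$. Then
$$d(\psi(w),c)\le\delta/2+p/8\le\delta .$$
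By Lemma 1, $\phi$ is therefore injective on $\mathcal D_3$. Moreover, we can recover $\phi_i(c_i)$ by running the original decoder on $\psi(w)$ and applying $\phi_i$ to its output. This uses two queries to $w$. So $\phi(\mathcal D_3)$ is a $(\delta/2,\varepsilon)$-LCC over $L$ symbols.

Since $n\ge8/p$, we have $\log(nL)=O(\log n)$. Lemma 8 gives $\log|\mathcal D_3|=O(\varepsilon^{-2}\delta^{-37}\log n)$. Combining this with (5) completes the proof. ∎

**Corollary 1.** Fix $\delta<1/4$ and $0<\varepsilon\le1/2-2\delta$. For every $q\ge2$ and every power of two $n\ge2$, the largest $(\delta,\varepsilon)$-LCC of length $n$ over $q$ symbols carries
$$k=\Theta_{\delta,\varepsilon}(\log n\,\log q)$$
bits.

*Proof:* The upper bound is Theorem 3. For the lower bound, use Example 1 with $b=\lfloor\log_2q\rfloor$. Its decoder treats any symbol outside the chosen $2^b$ symbols as zero. ∎

### C. Correction Is Harder than Decoding

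When a two-query code is used for two-server PIR, each query names a position and each answer is a symbol. The communication is then of order $\log n+\log q$.

**Corollary 2.** For fixed $\delta$ and $\varepsilon$, every $(\delta,\varepsilon)$-LCC carrying $k$ bits satisfies
$$n\ge\exp\big(\Omega_{\delta,\varepsilon}(k/\log q)\big)\qquad\text{and}\qquad\log n+\log q=\Omega_{\delta,\varepsilon}(\sqrt k).$$

*Proof:* Theorem 3 gives $k=O_{\delta,\varepsilon}(\log n\log q)$. Also, $4\log n\log q\le(\log n+\log q)^2$. ∎

The LDCs of [4] have $\log n+\log q=k^{o(1)}$. So no two-query LCC comes close to their parameters, even with adaptive decoders that may err. This extends the separation in [5] to all two-query LCCs.

## VII. Summary

We showed that a two-query LCC carries $O(\log n\log q)$ bits, with no assumption of linearity, non-adaptivity or zero error. The proof lets the set of absent receivers depend on the codeword. A decoding chain with few skipped symbols then confines each position to a list, and further skips shorten the lists until the small-alphabet bound applies.

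The dependence on $n$ and $q$ is optimal. The dependence on $\delta$ is polynomial, but it is much weaker than in the zero-error bounds, and we have not tried to optimise it. The method gives no new bound for general LDCs or PIR schemes. It remains open whether similar lists can handle decoding errors with three or more queries.

## Appendix

*Proof of Lemma 2:* We first construct a random receiver family. Fix $i$, and let $(u,v,g)$ be its decoder. Independently, draw two fair bits $b_1,b_2$ and two uniform positions $r_1,r_2$. For a bit $b$ and a symbol $x$, let $bx$ denote $x$ if $b=1$, and $0$ if $b=0$. Define
$$\alpha=\begin{cases}u,&b_1=1,\\ r_1,&b_1=0,\end{cases}\qquad\kappa(x)=\begin{cases}v(b_1x),&b_2=1,\\ r_2,&b_2=0,\end{cases}\qquad f(x,y)=g(b_1x,b_2y).$$
The position $\alpha$ takes every value with positive probability. For each $a$, draw $(\kappa_{i,a},f_{i,a})$ from the conditional law of $(\kappa,f)$ given $\alpha=a$. Make these draws independently for all $(i,a)$. They do not depend on any codeword.

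Now fix $c\in\mathcal C$ and $i$. Put
$$\lambda(j)=\Pr[u=j]+\Pr[v(c_u)=j]+\Pr[v(0)=j],\qquad E=\{j:\lambda(j)>3/(\delta n)\}.$$
The values $\lambda(j)$ sum to 3, so $|E|\le\delta n$. Let $w$ be obtained from $c$ by writing $0$ at the positions of $E$. Let $G$ be the event that all of the following hold:

- The decoder $(u,v,g)$ outputs $c_i$ on $w$.
- The bit $b_1$ is the indicator of $u\notin E$, and $b_2$ is the indicator of $v(w_u)\notin E$.
- The position $\alpha$ is not in $E$.

The first condition has probability at least $1/2$. Given it, the second has probability $1/4$. Given both, the third has probability at least $1-\delta\ge1/2$. Hence $\Pr[G]\ge1/16$.

On $G$, with $j=\kappa(c_\alpha)$, we have $b_1c_\alpha=w_u$ and $b_2c_j=w_{v(w_u)}$. Therefore $f(c_\alpha,c_j)=c_i$.

For every $a\notin E$ and every position $j$,
$$\Pr[\alpha=a]\le\frac1{2n}+\frac3{2\delta n}\le\frac2{\delta n},\qquad\Pr[G,\ \kappa(c_\alpha)=j]\le\frac2{\delta n}.$$
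For the second inequality, the case $b_2=0$ contributes at most $1/(2n)$. If $b_2=1$ and $G$ occurs, then $j\notin E$, and $j$ equals $v(c_u)$ or $v(0)$. That case contributes at most $3/(2\delta n)$.

Put
$$m(a,j)=\frac{\delta n}2\Pr[G,\ \alpha=a,\ \kappa(c_\alpha)=j],\qquad m_j=\sum_am(a,j).$$
Note that $m(a,j)=0$ for $a\in E$. By the inequalities above, receiver $(i,a)$ is present for $c$ and has pointer $j$ with probability at least $m(a,j)$. Also, $m_j\le1$ and $\sum_jm_j\ge\delta n/32$.

Let $Z$ be the number of distinct pointers among the receivers $(i,a)$, $a\in[1:n]$, that are present for $c$. By independence,
$$\mathbb EZ\ge\sum_j(1-e^{-m_j})\ge\frac12\sum_jm_j\ge\frac{\delta n}{64}=2pn .$$

The bounded-differences inequality [13] applies to a function $Z$ of $n$ independent variables that changes by at most 1 when one variable changes. It states that $\Pr[Z\le\mathbb EZ-\tau]\le e^{-2\tau^2/n}$. Changing one receiver changes our $Z$ by at most 1, so
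$$\Pr[Z<pn]\le e^{-2p^2n}\le n^{-2}.$$
By a union bound, the codeword $c$ has $Z\ge pn$ for every $i$ with probability at least $1-1/n\ge1/2$. Hence some receiver family has this property for at least half of the codewords. For these codewords, form $M_i(c)$ by keeping one present receiver for each pointer. ∎

*Proof of Lemma 8:* Fix $i$, and let $(u,v,g)$ be its decoder. Let $E$ consist of the positions $j$ for which
$$\Pr[u=j]+\Pr[j\in v(\Sigma)]>\frac{2L}{\delta n}.$$
The left-hand sides sum to at most $L+1\le2L$, so $|E|\le\delta n$.

Modify the decoder as follows. Whenever it would read a position of $E$, it reads a fresh uniform position, ignores the answer, and continues as if the answer were $0$. On a codeword $c$, this simulates the original decoder on a word within distance $\delta$ of $c$. So the output is $c_i$ with probability at least $1/2+\varepsilon$.

The modified decoder reads any given position first with probability at most $3L/(\delta n)$. For each fixed first answer, the same bound holds for its second read.

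Define $A_{i,\sigma}((a,x),(j,y))$ to be $n$ times the probability of the following event: the modified decoder first reads $a$, on answer $x$ it next reads $j$, and on answers $x,y$ it outputs $\sigma$. This matrix is non-negative, and all its row sums and column sums are at most $R:=3L^2/\delta$. Hence $\|A_{i,\sigma}\|\le R$. Moreover, $\langle z_c,A_{i,\sigma}z_c\rangle$ is the probability that the modified decoder outputs $\sigma$ on $c$.

It follows that, for all codewords $c$ and $c'$,
$$\big\langle z_{c'},(B_{c'}-B_c)z_{c'}\big\rangle\ge2\varepsilon\,d(c,c').$$
By Lemma 1, the right-hand side is at least $2\varepsilon\delta$ when $c\ne c'$.

Now skip $t=\lceil32R^2(\varepsilon\delta)^{-2}\log(2nL)\rceil$ random positions of $\mathcal C$. Lemma 5 gives $2\varepsilon\delta\Pr[X\ne X']\le\varepsilon\delta$. For each $J$, there are at most $L^t$ possible sets $F$. Therefore
$$\frac12\le\Pr[X=X']=\mathbb E\,\frac1{|F|}\le\frac{L^t}{|\mathcal C|}.$$
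So $|\mathcal C|\le2L^t$, which is the required bound. ∎
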